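\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,shuffle}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\Te}{\mathcal Te}
\newcommand{\MZV}{\mathcal MZV}
\newcommand{\MTGF}{\mathcal MTGF}
\newcommand{\bk}{\mathbf k}
\newcommand{\bl}{\mathbf l}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\co}[2]{\langle #1,#2\rangle}

\newtheorem{Theorem}{Theorem}
\newtheorem*{Known}{Theorem}
\newtheorem{Property}{Property}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}

\title{Projection onto Multitangent Functions of Minimal Length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By Bouillot's reduction theorem, a multitangent function of length $r+1$ is a
combination of monotangent functions $\Te^s$ whose coefficients are multizeta
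values of length at most $r$. Hirose proved that, conversely, the product of a
multizeta value $\alpha$ by $\Te^s$ is a rational combination of multitangent
functions. His proof bounds their length only by the weight.

We show that, for $\alpha$ of length $r$, the smallest conceivable length $r+1$
suffices as soon as $s\ge\min(\lceil 2r/3\rceil+1,\lfloor r/2\rfloor+3)$.
It also suffices, whatever $r$ is, as soon as $s(s+1)$ exceeds twice the weight
of $\alpha$. For $s=r=2$ we find an obstruction, governed by the cusp forms of
$\SL_2(\Z)$. We also determine the span of the multitangent functions whose
entries are bounded by a given $M\ge3$.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The multizeta values}

A sequence $\bk=(k_1,\dots,k_r)$ of positive integers has length $r$ and weight
$k_1+\dots+k_r$. If $k_1\ge2$, it defines the multizeta value
\[
\zeta(\bk)=\sum_{0<n_r<\dots<n_1}\frac1{n_1^{k_1}\cdots n_r^{k_r}},
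\qquad \zeta(\emptyset)=1 .
\]
We write $\MZV_n$ for the $\Q$-span of the values of weight $n$, and
$\MZV_{n,r}$ for the span of those which moreover have length at most $r$. The
stuffle product gives $\MZV_{n,r}\cdot\MZV_{n',r'}\subset\MZV_{n+n',r+r'}$.

The filtration by the length, also called the depth, is known to be related to
modular forms in length $2$ (see \cite{GKZ}) and to the cohomology of
$\mathrm{GL}_3(\Z)$ in length $3$ (see \cite{Go}). Both relations will have a
counterpart here.

\subsection{On multitangent functions}

For $k_1,k_r\ge2$ and $z\in\mathbb C-\Z$, the (convergent) multitangent function
of $\bk$ is
\[
\Te^{\bk}(z)=\sum_{-\infty<n_r<\dots<n_1<+\infty}
\frac1{(n_1+z)^{k_1}\cdots(n_r+z)^{k_r}} .
\]
We write $\MTGF_p$ for the $\Q$-span of those of weight $p$, and $\MTGF_{p,r}$
when the length is moreover at most $r$. The monotangent functions $\Te^s$,
$s\ge2$, are linearly independent over $\mathbb C$. The structure of $\MTGF_p$
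is given by two theorems.

\begin{Known}[Reduction into monotangent functions, Bouillot \cite{Bo}]
If $\bk$ has weight $p$, length $r+1$ and largest entry $M$, then
\[
\Te^{\bk}\in\bigoplus_{s=2}^{M}\MZV_{p-s,r}\cdot\Te^s .
\]
\end{Known}

\begin{Known}[Projection onto multitangent functions, Hirose \cite{Hi}]
For all $p\ge2$,
\[
\MTGF_p=\bigoplus_{s=2}^p\MZV_{p-s}\cdot\Te^s .
\]
\end{Known}

The second statement was conjectured in \cite{Bo}, where an expression of
$\alpha\Te^s$ as a rational combination of multitangent functions is called a
\emph{projection} of $\alpha$. Hirose identified the coefficient of $\Te^2$ in
the reduction with a symmetric multizeta value, and applied Yasuda's theorem
\cite{Ya} that these values span $\MZV_n$. Kina \cite{Ki} has since given an
algorithmic proof of Yasuda's theorem, and Seki \cite{Se} has refined it with an
explicit spanning family.

Thus the projection theorem is a converse of the reduction theorem as far as the
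weight is concerned. The proofs just mentioned use multitangent functions whose
length grows with the weight of $\alpha$, even when the length of $\alpha$ is
fixed.

\subsection{Results proved in this article}

We look for a converse that respects the length. By the reduction theorem, if
$\alpha$ has a projection of length $r+1$, then $\alpha\in\MZV_{n,r}$. Our main
result gives ranges in which this necessary condition is sufficient.

\begin{Theorem}[Projection with minimal length]\label{main}
Let $n,r\ge0$ and $s\ge2$ satisfy at least one of the conditions
\[
\text{\rm(a)}\ \ s\ge\lceil 2r/3\rceil+1,\qquad
\text{\rm(b)}\ \ s\ge\lfloor r/2\rfloor+3,\qquad
\text{\rm(c)}\ \ s(s+1)>2n .
\]
Then, for all $\alpha\in\MZV_n$,
\[
\alpha\Te^s\in\MTGF_{n+s,r+1}\iff\alpha\in\MZV_{n,r} .
\]
Moreover, for all $p$ and $r$, the space $\MTGF_{p,r+1}$ is the direct sum of its
intersections with the spaces $\MZV_{p-s}\cdot\Te^s$, $2\le s\le p$.
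\end{Theorem}

In weight $p$, condition (c) reads $s(s+3)>2p$. So the whole length filtration of
$\MTGF_p$ is determined on all its $p-1$ components, except fewer than
$\sqrt{2p}$ of them. For $r\le3$, condition (a) covers every $s\ge3$.

One would like to remove the conditions altogether. The first case they leave
out is $s=r=2$, and there we find an obstruction. Let $S_p$ be the space of cusp
forms of weight $p$ for $\SL_2(\Z)$. For even $n$, let $(H_n)$ be the standard
conjecture that the double shuffle relations and Euler's formula for $\zeta(2k)$
give all the linear relations between double zeta values of weight $n$ (see
\S\ref{sec:cusp} for the precise form).

\begin{Theorem}[Projection in length three]\label{cusp}
Let $n\ge2$. The numbers $\alpha\in\MZV_{n,2}$ such that
$\alpha\Te^2\in\MTGF_{n+2,3}$ form a subspace of codimension at most
$\dim S_{n+2}$. In particular
\[
\MTGF_{p,3}=\bigoplus_{s=2}^p\MZV_{p-s,2}\cdot\Te^s
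\quad\text{if $p$ is odd, $p<12$ or $p=14$.}
\]
If $n$ is even and $(H_n)$ holds, the codimension equals $\dim S_{n+2}$. Under
$(H_{10})$, we have $\zeta(5)^2\Te^2\notin\MTGF_{12,3}$.
\end{Theorem}

The last parameter of the reduction theorem is the largest entry. The
corresponding converse is a short consequence of theorems of Brown, Hirose and
Seki.

\begin{Theorem}[Projection with bounded entries]\label{entries}
Let $3\le M\le p$. The multitangent functions of weight $p$ whose entries are at
most $M$ span $\bigoplus_{s=2}^M\MZV_{p-s}\cdot\Te^s$. Those with at most one
entry larger than $2$ already span it. The statement is false for $M=2$.
\end{Theorem}

\section{A generating series and its first properties}

\subsection{Words and series}\label{sec:words}

Let $\A=\Q\langle x,y\rangle$. We denote by $\co Fw$ the coefficient of a word
$w$ in a non-commutative series $F$, and extend this notation linearly in $w$.
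The part of $F$ with $d$ letters $y$ is encoded by
\[
F(v_0,\dots,v_d)=\sum_{e_0,\dots,e_d\ge0}
\co F{x^{e_0}yx^{e_1}\cdots yx^{e_d}}\,v_0^{e_0}\cdots v_d^{e_d},
\]
so that $(FG)(v_0,\dots,v_d)=\sum_{i=0}^dF(v_0,\dots,v_i)\,G(v_i,\dots,v_d)$.

Let $\Phi$ be the generating series of the shuffle-regularized multizeta values.
It is group-like, the coefficients of $x$ and $y$ vanish, and
$\co\Phi{x^{k_1-1}y\cdots x^{k_r-1}y}=\zeta(\bk)$ for $k_1\ge2$. We take this
formula as the definition of $\zeta(\bk)$ when $k_1=1$. We use the following
classical facts (see \cite{IKZ}).
\begin{enumerate}
\item[(F1)] If $w$ has $n$ letters, $d$ of which are $y$, then
$\co\Phi w\in\MZV_{n,d}$. The coefficients of $x^n$ and $y^n$ vanish for $n\ge1$.
\item[(F2)] Each $\Phi(v_0,\dots,v_d)$ is invariant under simultaneous
translation of the variables, and
$\Phi^{-1}(v_0,\dots,v_d)=(-1)^d\Phi(-v_d,\dots,-v_0)$.
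\item[(F3)] If $\bk$ and $\bl$ have total weight $n$ and total length $d$, then
$\zeta(\bk)\zeta(\bl)$ is congruent modulo $\MZV_{n,d-1}$ to the sum of the values
of $\zeta$ on the shuffles of the two sequences.
\end{enumerate}
Fact (F3) is the stuffle relation, combined with the comparison of the two
regularizations \cite[Theorem~1]{IKZ}, whose difference has smaller length.

\subsection{Expression of the reduction}

We call a word \emph{convergent} if it begins and ends with $x$. The map
\[
\bk\longmapsto w(\bk)=x^{k_1-1}yx^{k_2-1}\cdots yx^{k_{d+1}-1}
\]
sends the sequences of weight $p$ and length $d+1$ with $k_1,k_{d+1}\ge2$
bijectively onto the convergent words with $p-1$ letters, $d$ of which are $y$.
For $d\ge1$, these words correspond to the monomials divisible by $v_0v_d$. We set
\[
X=\Phi\,x\,\Phi^{-1}.
\]
Bouillot's explicit reduction formula can then be written as follows (compare
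\cite[\S2.1]{Hi}):
\begin{equation}\label{red}
\Te^{\bk}=\sum_{j\ge1}\co{X^j}{w(\bk)}\,\Te^{j+1}.
\end{equation}
Indeed, the coefficient of $\Te^{j+1}$ in the reduction is that of $z^{-j-1}$ in
the Laurent expansion of $\Te^{\bk}$ at $0$. The polar part comes from the terms
in which some $n_i$ is $0$. For a given $i$, by (F2), these terms add up to
\[
\sum_{a,b\ge0}\co\Phi{x^{k_1-1}y\cdots x^{k_{i-1}-1}yx^a}\,
\co{\Phi^{-1}}{x^byx^{k_{i+1}-1}\cdots yx^{k_{d+1}-1}}\,z^{a+b-k_i}.
\]
Since $X^j=\Phi x^j\Phi^{-1}$, this gives \eqref{red}.

For $j\ge1$, let $C^j_{n,r}$ be the $\Q$-span of the numbers $\co{X^j}w$, where
$w$ runs over the convergent words with $n+j$ letters, at most $r$ of which are
$y$. By (F1), $C^j_{n,r}\subset\MZV_{n,r}$.

We shall often argue by duality. Let $\lambda:\MZV_n\to\Q$ be a linear form. In
each series $F$ that we consider, the weight of a coefficient is determined by
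the degree of its monomial. We write $\lambda F$ for the polynomial obtained by
keeping the terms of weight $n$ and applying $\lambda$ to their coefficients.

\subsection{Separation of the monotangent components}

Let $L\subset\A$ be the space of Lie polynomials in which the coefficient of the
word $y$ is zero, and let $\A'$ be the subalgebra generated by $L$. The
Poincar\'e--Birkhoff--Witt theorem gives
\[
\A=\A'\oplus\A y,\qquad \A'=\bigoplus_{j\ge0}\A'_j,
\]
where $\A'_j$ is spanned by the $j$-th powers of the elements of $L$. Each
$\A'_j$ is bigraded and stable under $[y,\cdot\,]$. Since $X$ is a Lie series
with $\co Xy=0$, the bihomogeneous components of $X^j$ lie in
$\A'_j\otimes\mathbb R$.

The non-empty words which are not convergent span $I=y\A+\A y$. We claim that
\begin{equation}\label{inter}
\A'\cap I=[y,\A'].
\end{equation}
Indeed, let $f=yg+hy\in\A'$, and write $g=g'+g''y$ with $g'\in\A'$. Then
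$f-[y,g']\in\A'\cap\A y=0$. The other inclusion is clear.

\begin{Property}\label{split}
For all $p\ge2$ and $r\ge0$,
\[
\MTGF_{p,r+1}=\bigoplus_{j=1}^{p-1}C^j_{p-1-j,r}\cdot\Te^{j+1}.
\]
\end{Property}

\begin{proof}
The inclusion from left to right is \eqref{red}. Consider a linear form on
$\bigoplus_j\MZV_{p-1-j}\cdot\Te^{j+1}$, with components $\lambda_j$, which
vanishes on the left-hand side. Fix $d\le r$, and let $f_j\in\A'_j$ be the part
of $\lambda_jX^j$ with $d$ letters $y$. By \eqref{red}, the sum of the $f_j$
contains no convergent word, so it lies in $[y,\A']$ by \eqref{inter}. Hence
$f_j\in[y,\A'_j]\subset I$ for each $j$. Thus $\lambda_j$ vanishes on
$C^j_{p-1-j,r}$.
\end{proof}

This proves the last assertion of Theorem~\ref{main}. It also reduces the first
one to the equality
\begin{equation}\label{goal}
C^{s-1}_{n,r}=\MZV_{n,r}.
\end{equation}

\subsection{Consequences}

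Since $X$ is a Lie series, we have for all $u,u'\in\A$:
\begin{equation}\label{binom}
\co{X^m}{u\shuffle u'}=\sum_{i=0}^m\binom mi\co{X^i}u\co{X^{m-i}}{u'} .
\end{equation}

\begin{Corollary}\label{prod}
We have $C^j_{n,r}\cdot C^{j'}_{n',r'}\subset C^{j+j'}_{n+n',r+r'}$. In
particular $C^j_{n,r}\subset C^{j+1}_{n,r}$.
\end{Corollary}

\begin{proof}
Let $\alpha\in C^j_{n,r}$ and $\alpha'\in C^{j'}_{n',r'}$. By
Property~\ref{split}, there are combinations $u,u'$ of convergent words, with at
most $r$ and $r'$ letters $y$ respectively, such that
$\co{X^i}u=\delta_{ij}\alpha$ and $\co{X^i}{u'}=\delta_{ij'}\alpha'$ for all $i$.
A shuffle of convergent words is convergent, so \eqref{binom} with $m=j+j'$ gives
the first inclusion. The second follows from $1=\co Xx\in C^1_{0,0}$.
\end{proof}

Divergent words may also be used, at the price of raising $j$ by one. This price
does not depend on how many of them occur.

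\begin{Corollary}\label{diverg}
Let $w_1,\dots,w_j$ be non-empty words with $n+j$ letters in total, at most $r$
of which are $y$. Then $\co X{w_1}\cdots\co X{w_j}\in C^{j+1}_{n,r}$.
\end{Corollary}

\begin{proof}
Let $u=w_1\shuffle\cdots\shuffle w_j$. By \eqref{binom}, the product equals
$\co{X^j}u/j!$. Let $\partial$ be the transpose of $[y,\cdot\,]$. It is a
derivation for the shuffle product, it removes one letter $y$, and it satisfies
$\partial x=0$ and $\partial(y^ix)=y^{i-1}x$. Hence
\[
\tilde u=\sum_{i\ge0}(-1)^i\,(y^ix)\shuffle\partial^iu
\]
satisfies $\partial\tilde u=0$. Its words have one more $x$ than those of $u$, and
as many $y$. By \eqref{inter}, the form $\co\cdot{\tilde u}$ vanishes on
$\A'\cap I$. So it coincides on $\A'$ with the form given by a combination of
convergent words of the same bidegree, and
$\co{X^{j+1}}{\tilde u}\in C^{j+1}_{n,r}$.

By (F1), every word of $X-x$ has at least two letters $x$. Thus $\co{X^k}{y^ix}$
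is $1$ for $(k,i)=(1,0)$ and $0$ otherwise. Now \eqref{binom} gives
$\co{X^{j+1}}{\tilde u}=(j+1)\co{X^j}u$.
\end{proof}

\section{Projection in arbitrary length}

\subsection{Projection modulo products}

The next lemma adapts an argument of Yasuda \cite{Ya} and Kina \cite{Ki}, based
on a cyclic symmetry. Kina's version also uses coefficients of long multitangent
functions. We avoid them by means of (F3).

\begin{Lemma}\label{indec}
Let $n\ge1$. The space $\MZV_{n,r}$ is spanned by $C^1_{n,r}$ and the products
$\MZV_{n',r'}\cdot\MZV_{n-n',r-r'}$ with $0<n'<n$ and $0\le r'\le r$.
\end{Lemma}

\begin{proof}
Let $\lambda$ vanish on $C^1_{n,r}$ and on these products, and set
$\varphi=\lambda\Phi$. We only consider words with at most $r$ letters $y$. From
$\Phi\Phi^{-1}=1$ we get $\lambda\Phi^{-1}=-\varphi$, and then
$\lambda X=\varphi x-x\varphi$. Evaluating on the convergent words $xwx$ gives
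\begin{equation}\label{move}
\co\varphi{xw}=\co\varphi{wx}.
\end{equation}

We show by induction on $d\le r$ that $\lambda$ vanishes on $\MZV_{n,d}$. This is
clear for $d=0$. Let $d\ge1$. By (F2) and $\lambda\Phi^{-1}=-\varphi$,
\[
\varphi(v_d,\dots,v_0)=\pm\varphi(v_0,\dots,v_d).
\]
By (F3) and the antipode identity of the shuffle product, the sum
\[
\sum_{i=0}^d(-1)^i\zeta(k_1,\dots,k_i)\,\zeta(k_d,\dots,k_{i+1})
\]
lies in $\MZV_{n,d-1}$ for every $\bk$ of weight $n$. Applying $\lambda$ leaves
only the two extreme terms. With the translation invariance, this gives
\[
\varphi(v_{d-1},\dots,v_0,v_d)=\pm\varphi(v_0,\dots,v_d).
\]
These two reflections generate the dihedral group, so $\varphi(v_0,\dots,v_d)$ is
invariant up to sign under cyclic permutations.

Relation \eqref{move} says that a coefficient does not change when one unit of
exponent moves from $v_0$ to $v_d$. By cyclic symmetry, the same holds for any two
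cyclically adjacent variables. So all the monomials of degree $n-d$ have the same
coefficient. If $n>d$, this coefficient is zero, because
$\varphi(1,\dots,1)=\varphi(0,\dots,0)=0$. If $n=d$, it is zero by (F1). Hence
$\lambda$ vanishes on $\MZV_{n,d}$.
\end{proof}

\begin{Corollary}\label{gen}
The space $\MZV_{n,r}$ is spanned by products of elements of spaces
$C^1_{n_i,r_i}$, with $n_i\ge2$, $r_i\ge1$, $\sum n_i=n$ and $\sum r_i\le r$.
Consequently $C^j_{n,r}=\MZV_{n,r}$ for all $j\ge\max(r,1)$.
\end{Corollary}

\begin{proof}
The first assertion follows from Lemma~\ref{indec} by induction on $n$. Such a
product has at most $r$ factors, so Corollary~\ref{prod} gives the second.
\end{proof}

\subsection{A bound depending only on the weight}

We use Alon's combinatorial Nullstellensatz \cite[Theorem~1.2]{Al} in the
following form. If a monomial $v_0^{e_0}\cdots v_d^{e_d}$ occurs in a homogeneous
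polynomial with rational coefficients, then this polynomial is non-zero at some
point of $\prod_i\{0,1,\dots,e_i\}$.

\begin{Lemma}\label{null}
Let $d\ge m\ge1$, and let $f\in\Q[v_0,\dots,v_d]$ be homogeneous and non-zero.
Suppose that $f$ vanishes at every point whose coordinates take fewer than $m$
distinct non-zero values. Then $\deg f\ge m(m+1)/2$.
\end{Lemma}

\begin{proof}
Take a monomial of $f$, and number the variables so that its exponents satisfy
$e_0\ge e_1\ge\cdots\ge e_d$. Suppose that $e_k\le m-k-1$ for some $k<m$. Then the
coordinates of any point of $\prod_i\{0,\dots,e_i\}$ take at most $k+(m-k-1)$
non-zero values, which contradicts the Nullstellensatz. So $e_k\ge m-k$ for all
$k<m$.
\end{proof}

\begin{Property}\label{stable}
If $m\ge2$ and $m(m+1)>2n$, then $C^m_{n,r}=C^{m-1}_{n,r}$ for all $r$.
\end{Property}

\begin{proof}
We may assume $n\ge1$. Let $\lambda$ be a form on $\MZV_n$ vanishing on
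$C^{m-1}_{n,r}$, hence on $C^k_{n,r}$ for $1\le k<m$. Fix $d\le r$, and set
$W_k=(\lambda X^k)(v_0,\dots,v_d)$. We must show that $W_m$ contains no convergent
word.

If $d<m$, then $\lambda$ vanishes on $\MZV_{n,d}$ by Corollary~\ref{gen}, and
$W_m=0$. Let $d\ge m$. The equality $X^k=\Phi x^k\Phi^{-1}$ gives
\begin{equation}\label{moments}
W_k=\sum_{i=0}^dv_i^kF_i,\qquad
F_i=\lambda\bigl(\Phi(v_0,\dots,v_i)\,\Phi^{-1}(v_i,\dots,v_d)\bigr),
\end{equation}
where the polynomials $F_i$ do not depend on $k$. The convergent part of $W_k$ is
\[
W^c_k=W_k-W_k|_{v_0=0}-W_k|_{v_d=0}+W_k|_{v_0=v_d=0}.
\]
It vanishes for $1\le k<m$ by hypothesis, and for $k=0$ because $X^0=1$.

Let $v$ be a point such that the set $\{0,v_0,\dots,v_d\}$ has at most $m$
elements. On this set, $t^m$ coincides with a polynomial $\sum_{k<m}a_kt^k$. The
four points occurring in $W^c_k(v)$ have all their coordinates in this set, so
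\eqref{moments} gives
\[
W^c_m(v)=\sum_{k<m}a_kW^c_k(v)=0 .
\]
But $W^c_m$ is homogeneous of degree $n+m-d\le n<m(m+1)/2$. By Lemma~\ref{null},
it is zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} under condition {\rm(c)}]
Property~\ref{stable} applies to every $m\ge s$. Hence $C^{s-1}_{n,r}=C^m_{n,r}$
for all such $m$. For large $m$, this space is $\MZV_{n,r}$ by
Corollary~\ref{gen}, which proves \eqref{goal}.
\end{proof}

\section{Multitangent functions of length three and cusp forms}\label{sec:cusp}

\subsection{A polynomial attached to a linear form}

Let us set
\[
Z(a)=\sum_{k\ge1}\zeta(k)a^{k-1},\qquad
Z(a,b)=\sum_{k,l\ge1}\zeta(k,l)a^{k-1}b^{l-1},\qquad
\xi(a)=aZ(a)=\sum_{k\ge2}\zeta(k)a^k .
\]
The double shuffle relations in length $2$ read
\begin{equation}\label{ds}
Z(a)Z(b)=Z(a+b,a)+Z(a+b,b)\equiv Z(a,b)+Z(b,a),
\end{equation}
where the congruence holds modulo $\Q\zeta(n)$ in weight $n$. With $a=v_0-v_1$ and
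$b=v_1-v_2$, fact (F2) gives $X(v_0,v_1)=-\xi(a)$ and
\begin{align*}
X(v_0,v_1,v_2)&=v_0Z(a+b,a)-v_1Z(a)Z(b)+v_2Z(a+b,b)\\
&=aZ(a+b,a)-bZ(a+b,b)=:X_2(a,b).
\end{align*}
In particular $\zeta(n)\in C^1_{n,1}$ for all $n\ge2$.

Let $\mathcal W_n$ be the space of homogeneous polynomials $Q\in\Q[a,b]$ of degree
$n$ which are symmetric, odd in each variable, and satisfy
\begin{equation}\label{period}
Q(a,b)=Q(a+b,a)+Q(a+b,b).
\end{equation}
These are the odd period polynomials. The Eichler--Shimura theorem gives
$\dim\mathcal W_n=\dim S_{n+2}$ (see \cite{KoZ}). Setting $b=-a$ in \eqref{period}
shows that $Q(a,a)=-Q(a,-a)=0$.

\begin{Lemma}\label{two}
Let $n\ge2$, and let $\mu$ be a form on $\MZV_n$ vanishing on $C^1_{n,2}$. Then
$\mu X_2=\kappa(b^{n-1}-a^{n-1})$ for some $\kappa\in\Q$, and
\[
Q(a,b)=\mu\bigl(\xi(a)\xi(b)\bigr)+\kappa(ab^{n-1}+a^{n-1}b)
\]
belongs to $\mathcal W_n$. If $Q=0$, then $\mu$ vanishes on $\MZV_{n,2}$.
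\end{Lemma}

\begin{proof}
We have $\mu(\zeta(n))=0$. So $\mu=0$ if $n=2$, and we assume $n\ge3$. The
polynomial $\mu X_2$ is antisymmetric of degree $n-1$. It contains no convergent
word, so it is killed by $\partial_{v_0}\partial_{v_2}=-\partial_a\partial_b$.
This gives $\kappa$.

Set $f(a,b)=\mu Z(a,b)+\kappa b^{n-2}$. Then $af(a+b,a)=bf(a+b,b)$, and \eqref{ds}
becomes
\begin{equation}\label{dsf}
\frac{Q(a,b)}{ab}=f(a+b,a)+f(a+b,b)=f(a,b)+f(b,a).
\end{equation}
The first equality of \eqref{dsf} yields $a(a+b)f(a+b,a)=Q(a,b)$, that is,
\begin{equation}\label{fQ}
ab\,f(a,b)=Q(b,a-b).
\end{equation}
Since $\kappa$ is the coefficient of $ab^{n-1}$ in $Q$, this proves the last
assertion. The second equality of \eqref{dsf} now reads
\begin{equation}\label{star}
Q(a,b)=Q(b,a-b)+Q(a,b-a).
\end{equation}
The polynomial $Q$ is symmetric and divisible by $ab$.

Suppose that $n$ is even. By Euler's formula, $\mu$ vanishes on the products of
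two even zeta values. So $Q$ is odd in each variable, and \eqref{star} at
$(a+b,a)$ is \eqref{period}.

Suppose that $n$ is odd. The polynomial $E(a,b)=Q(a,b)-Q(a,-b)$ is odd in $b$,
hence even in $a$. With $c=-a-b$, relation \eqref{star} at $(a,-b)$ gives
\[
E(a,b)=Q(a,b)+Q(b,c)-Q(a,c),
\]
which is symmetric in $a$ and $c$. So $E(a,b)=E(a+b,b)$, and
$E(a,b)=E(0,b)=0$. Thus $Q$ is even in $b$, and by symmetry also in $a$. Its
degree being odd, $Q=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{cusp}}

By Property~\ref{split}, the subspace considered in the theorem is $C^1_{n,2}$.
By Lemma~\ref{two}, the map $\mu\mapsto Q$ embeds the dual of
$\MZV_{n,2}/C^1_{n,2}$ into $\mathcal W_n$. This proves the upper bound. The
description of $\MTGF_{p,3}$ follows, since Corollary~\ref{gen} handles the
components with $s\ge3$.

Now let $n\ge4$ be even. Hypothesis $(H_n)$ means precisely the following. Every
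$\Q$-linear relation between $\zeta(n)$, the $\zeta(k,l)$ and the
$\zeta(k)\zeta(l)$, for $k+l=n$, is a linear consequence of the double shuffle
relations, of $\zeta(1)\zeta(n-1)=0$, and of Euler's evaluation of
$\zeta(k)\zeta(l)$ as a multiple of $\zeta(n)$ for even $k$ and $l$.

Let $Q\in\mathcal W_n$, and let $\kappa$ be its coefficient of $ab^{n-1}$. Since
$Q(0,a)=Q(b,-b)=0$, formula \eqref{fQ} defines a polynomial $f$. It satisfies
\eqref{dsf} and $af(a+b,a)=bf(a+b,b)$. We prescribe
\[
\mu(\zeta(n))=0,\quad \mu Z(a,b)=f(a,b)-\kappa b^{n-2},\quad
\mu\bigl(Z(a)Z(b)\bigr)=\frac{Q(a,b)}{ab}-\kappa(a^{n-2}+b^{n-2}).
\]
These values satisfy \eqref{ds}. The last polynomial is even in each variable and
vanishes at $a=0$. So, under $(H_n)$, they define a form $\mu$ on $\MZV_{n,2}$.
We have $\mu X_2=\kappa(b^{n-1}-a^{n-1})$, so $\mu$ vanishes on $C^1_{n,2}$.
Hence $\mu\mapsto Q$ is onto. For $n=10$, the period polynomial
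\[
Q=4a^9b-25a^7b^3+42a^5b^5-25a^3b^7+4ab^9
\]
of the discriminant form gives $\mu(\zeta(5)^2)=42\ne0$. \qed

\section{Multitangent functions of length four and $\SL_3(\Z)$}

\subsection{A vanishing lemma}

Odd period polynomials have no analogue in three variables. To prove this, we use
three known results. Here $\mathrm{St}$ denotes the Steinberg module of
$\Gamma=\SL_3(\Z)$.
\begin{enumerate}
\item (Bykovskii; see \cite[Theorem~B]{CP}.) The abelian group $\mathrm{St}$ is
presented by generators $[u_1,u_2,u_3]$, indexed by the ordered bases of $\Z^3$,
and the following relations. The symbol is antisymmetric, it does not depend on
the signs of the $u_i$, and
$[u_1,u_2,u_3]=[u_1,u_1+u_2,u_3]+[u_1+u_2,u_2,u_3]$.
\item (Borel--Serre \cite{BS}.) For a finite-dimensional representation $V$ of
$\Gamma$ over $\Q$, we have $H^3(\Gamma,V)\simeq H_0(\Gamma,\mathrm{St}\otimes V)$.
\item (Bajpai--Harder--Horozov--Moya Giusti \cite{BHHM}.) If $V$ is the dual of
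$\Sym^n\Q^3$ with $n$ odd, then $H^3(\Gamma,V)=0$. More precisely, $V$ is not
self-dual, so the cohomology embeds into that of the Borel--Serre boundary, and
the latter vanishes in degree $3$.
\end{enumerate}

\begin{Lemma}\label{sl3}
Let $H\in\Q[a,b,c]$ be homogeneous, symmetric and odd in each variable. If
$H(a,b,c)=H(a+b,a,c)+H(a+b,b,c)$, then $H=0$.
\end{Lemma}

\begin{proof}
The degree $n$ of $H$ is odd. The assignment
\[
[u_1,u_2,u_3]\longmapsto\det(u_1,u_2,u_3)\,H(u_1,u_2,u_3)\in\Sym^n\Q^3
\]
respects Bykovskii's relations. So it defines a $\Gamma$-equivariant map on
$\mathrm{St}$. The space of such maps is dual to
$H_0(\Gamma,\mathrm{St}\otimes V)\simeq H^3(\Gamma,V)=0$, where $V$ is the dual of
$\Sym^n\Q^3$. The image of the standard basis is $H$, so $H=0$.
\end{proof}

\subsection{Products of three zeta values}

\begin{Property}\label{three}
Let $\alpha=\zeta(k_1)\zeta(k_2)\zeta(k_3)$, with $k_i\ge2$ and $k_1+k_2+k_3=n$.
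\begin{enumerate}
\item The number $\alpha$ is a rational combination of products
$\co Xw\zeta(k)$ of weight $n$, where $w$ is a word with two letters $y$, not
necessarily convergent.
\item We have $\alpha\in C^2_{n,3}$.
\end{enumerate}
\end{Property}

\begin{proof}
Let $\lambda$ be a form on $\MZV_n$. For the first point, we assume that it
vanishes on the products $\co Xw\zeta(k)$. For the second, we assume that it
vanishes on $C^2_{n,3}$. In both cases we must show that the symmetric polynomial
\[
H(a,b,c)=\lambda\bigl(\xi(a)\xi(b)\xi(c)\bigr)
\]
is zero.

\medskip\noindent\underline{Step 1:} a relation in two variables.

For $2\le k\le n-2$, consider the form $\mu_k=\lambda(\zeta(k)\,\cdot\,)$ on
$\MZV_{n-k}$. We claim that it vanishes on $C^1_{n-k,2}$ if $n-k\ge3$. In the
second case this follows from Corollary~\ref{prod}. In the first case, $\mu_kX_2=0$,
so it remains to check that $\mu_k(\zeta(n-k))=0$. This holds because
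$X_2(a,0)=aZ(a,a)$, and the coefficient of weight $m\ge3$ of $Z(a,a)$ is
$-\zeta(m-1,1)$, while that of $X_2(a,-a)=aZ(0,a)+aZ(0,-a)$ is
$(1+(-1)^m)\zeta(1,m-1)$; indeed, for even $m$ the stuffle relation gives
$\zeta(m)=-\zeta(m-1,1)-\zeta(1,m-1)$. For odd $m$, we use Lemma~\ref{oddzeta}
below.

If $n-k=2$, the coefficients of $X_2$ and of $\xi(a)\xi(b)$ of weight $2$ are zero,
and we set $\kappa_k=0$. Otherwise Lemma~\ref{two} provides a constant $\kappa_k$.
With $h(a,c)=\sum_k\kappa_ka^{n-k-1}c^k$, we have
\begin{equation}\label{defh}
\lambda\bigl(X_2(a,b)\,\xi(c)\bigr)=h(b,c)-h(a,c).
\end{equation}
Moreover, the polynomial
\[
G(a,b,c)=H(a,b,c)+a\,h(b,c)+b\,h(a,c)
\]
is odd in $a$ and in $b$, and satisfies \eqref{period} in $(a,b)$.

Now $H$ is the part of $G$ divisible by $a^2b^2$. So it is odd in $a$, and by
symmetry in each variable. It is therefore divisible by $a^3b^3c^3$, and we may
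assume that $n$ is odd and $n\ge9$. In the first case $h=0$ by \eqref{defh}, so
$H=G$, and Lemma~\ref{sl3} concludes. We continue with the second case.

\medskip\noindent\underline{Step 2:} the polynomial $h$ is symmetric.

From $G(a,a,c)=0$ we get $2a\,h(a,c)=-H(a,a,c)$. So $h$ is odd in each variable
and divisible by $a^3c^3$. Let $W_j=(\lambda X^j)(v_0,\dots,v_3)$, and set
$a=v_0-v_1$, $b=v_1-v_2$, $c=v_2-v_3$. Squaring $X$ and using \eqref{defh}, we find
\[
W_2=(v_0+v_3)W_1+h(a,c)-h(c,a)+h(b,a)-h(b,c).
\]
Since $\lambda$ vanishes on $C^1_{n,3}$ and $C^2_{n,3}$, both $W_1$ and $W_2$ are
killed by $\partial_{v_0}\partial_{v_3}$. Applying this operator twice gives
$\partial_a^2\partial_c^2\bigl(h(a,c)-h(c,a)\bigr)=0$. By the divisibility of $h$,
we obtain $h(a,c)=h(c,a)$.

\medskip\noindent\underline{Step 3:} conclusion.

The polynomial $\widetilde H=G+c\,h(a,b)$ is now symmetric and odd in each
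variable. It satisfies
\begin{equation}\label{defect}
\widetilde H(a,b,c)-\widetilde H(a+b,a,c)-\widetilde H(a+b,b,c)=c\,\tau(a,b),
\end{equation}
where $\tau=h(a,b)-h(a+b,a)-h(a+b,b)$. Write $h(a,a)=\eta a^{n-1}$, so that
$\widetilde H(a,a,c)=\eta a^{n-1}c$, and let $K=\widetilde H(a,b,a+b)$. Setting
$c=a$, $c=b$ and $c=a+b$ in \eqref{defect}, we obtain
\[
\eta t^n+\tau t+K=0\qquad\text{for } t=a,\ b,\ -a-b .
\]
Take $(a,b)=(1,2)$. If $\eta\neq0$, the points $(t,t^n)$ for $t=1,2,-3$ would be
collinear. This means $2^n-1=(3^n+1)/4$, which is false for $n\ge5$. So $\eta=0$.
Then $(a-b)\tau=0$, and $\tau=0$. Lemma~\ref{sl3} gives $\widetilde H=0$. Since
$H$ is the part of $\widetilde H$ divisible by $a^2b^2c^2$, it vanishes too.
\end{proof}

In Step~1 we used the following fact.

\begin{Lemma}\label{oddzeta}
For odd $m\ge3$, the number $\zeta(m)$ is a rational combination of coefficients
of weight $m$ of $X_2$.
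\end{Lemma}

\begin{proof}
Let $\mu$ be a form on $\MZV_m$ with $\mu X_2=0$. Set $\epsilon=\mu(\zeta(m))$ and
$Q=\mu(\xi(a)\xi(b))$. The shuffle relation gives \eqref{fQ} with $f=\mu Z(a,b)$,
as before. The exact stuffle relation then gives
\[
Q(a,b)=Q(b,a-b)+Q(a,b-a)+\epsilon\,ab\,\frac{a^{m-1}-b^{m-1}}{a-b}.
\]
At $(1,1)$, this yields $Q(1,1)=(m-1)\epsilon$. Evaluate it at $(a,-b)$, and set
$c=-a-b$ and $E(a,b)=Q(a,b)-Q(a,-b)$. Since $m-1$ is even, we get
\[
E(a,b)=Q(a,b)+Q(b,c)-Q(a,c)-\epsilon\,\frac{ab}{c}\,(a^{m-1}-b^{m-1}).
\]
The polynomial $E$ is even in $a$. Exchanging $a$ and $c$, subtracting, and setting
$b=1$, we obtain
\[
E(a+1,1)-E(a,1)=\epsilon\,\rho(a),\qquad
\rho(a)=\frac{a+1}{a}\bigl((a+1)^{m-1}-1\bigr)-\frac{a}{a+1}\bigl(a^{m-1}-1\bigr).
\]
The polynomial $\rho$ has degree $m-2$, with leading coefficient $m+1$. On the other
hand, $Q$ is divisible by $b^2$. So $E(a,1)$ has degree at most $m-2$, and its
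difference has degree at most $m-3$. Hence $\epsilon=0$.
\end{proof}

\subsection{End of the proof of Theorem~\ref{main}}

Consider one of the products of Corollary~\ref{gen}. Its factors with $r_i=1$ are
rational multiples of single zeta values. Let $e$ be their number, and let $k$ be
the number of the other factors. Then $2k+e\le r$.

\emph{Condition} (a). Group the single zeta values in threes, with at most two
left over. By Property~\ref{three}(2) and Corollary~\ref{prod}, the product lies
in $C^j_{n,r}$ for every $j\ge1$ such that $j\ge k+\lceil2e/3\rceil$. This last
number is at most $\lceil 2r/3\rceil\le s-1$. Hence \eqref{goal} holds.

\emph{Condition} (b). As long as $e\ge3$, apply Property~\ref{three}(1). Each
application replaces $(k,e)$ by $(k+1,e-2)$. We end with products of $k+e$
coefficients of $X$, involving at most $r$ letters $y$ in total, where $e\le2$ and
$2k+e\le r$. Thus $k+e\le\lfloor r/2\rfloor+1\le s-2$. By Corollaries~\ref{diverg}
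and~\ref{prod}, these products lie in $C^{s-1}_{n,r}$. \qed

\section{Multitangent functions with bounded entries}

The symmetric multizeta value of $\bl=(l_1,\dots,l_m)$ is
\[
\zeta_S(\bl)=\sum_{i=0}^m(-1)^{l_{i+1}+\dots+l_m}\,
\zeta(l_i,\dots,l_1)\,\zeta(l_{i+1},\dots,l_m).
\]
We use four known results.
\begin{enumerate}
\item (Hirose \cite{Hi}.) We have
$\co X{xy^{l_1-1}xy^{l_2-1}\cdots xy^{l_m-1}x}=\zeta_S(\bl)$.
\item (Kaneko--Zagier \cite{KZ}.) The stuffle-regularized version of $\zeta_S$
satisfies the stuffle relations. It coincides with $\zeta_S$ on the sequences with
at most one entry equal to $1$.
\item (Seki \cite[Theorem~C]{Se}.) The space $\MZV_n$ is spanned by the numbers
$\zeta(2)^a\zeta_S(\bl)$ of weight $n$, where $\bl$ is empty or has the form
$(l_1,\dots,l_q,2,1)$ with $l_i\in\{2,3\}$.
\item (Brown \cite{Br}, combined with the duality relation.) The space $\MZV_n$ is
spanned by the $\zeta(\bk)$ of weight $n$, where $\bk$ is a concatenation of blocks
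$(2)$ and $(2,1)$.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{entries}]
One inclusion is the reduction theorem. Let $V$ be the span of the multitangent
functions of weight $p$ whose entries are at most $M$, with at most one entry
larger than $2$. Changing $z$ into $-z$ reverses the sequence, up to sign. So $V$
contains the even part of each of its elements.

Let $\bl$ have weight $p-2$ and at most one entry equal to $1$. The word of point~1
contains $xx$ at most once. So it corresponds to a function of $V$ whose entries are
at most $3$. The even part of this function is $\zeta_S(\bl)\Te^2$, which therefore
lies in $V$.

For $a\ge1$, the number $\zeta(2)^a$ is a rational multiple of
$\zeta_S(2a)=2\zeta(2a)$. The stuffle of $(2a)$ with one of Seki's sequences only
contains sequences with at most one entry equal to $1$. By points~2 and~3, we get
$\MZV_{p-2}\cdot\Te^2\subset V$.

Let $3\le s\le M$, and let $\bk$ be as in point~4, of weight $p-s$. By \eqref{red},
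\[
\Te^{\bk,s}\in\zeta(\bk)\Te^s+\sum_{2\le s'<s}\MZV_{p-s'}\cdot\Te^{s'}.
\]
An induction on $s$ gives $\MZV_{p-s}\cdot\Te^s\subset V$.

Finally, for $M=2$ and $p=5$, the only function available is $\Te^{2,1,2}$, which is
zero (see \cite{Bo}). So $\zeta(3)\Te^2$ is not reached.
\end{proof}

\section{Conclusion}

The reduction theorem imposes three constraints on a multitangent function, through
its weight, its length and its largest entry. Hirose's theorem is the converse for
the weight. Theorem~\ref{entries} is the converse for the largest entry, in its
exact range of validity $M\ge3$.

For the length, the filtration splits along the monotangent functions. Its component
along $\Te^s$ is the length filtration of multizeta values, shifted by one, under
each of the conditions of Theorem~\ref{main}. The same statement with no condition
at all is false if $(H_{10})$ holds. Some independence hypothesis is needed for this
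negative result with present knowledge, since it is not even known that
$\MZV_{10,2}\ne\Q\pi^{10}$.

We have not decided whether the minimal length is reached for all $s\ge3$. This is
proved above for $r\le3$, and the first open case is $r=4$, $s=3$. Nor do we know
whether, for $s=2$, the length of a projection can be bounded in terms of $r$ alone.

\end{document}
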